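\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\ModR}{\operatorname{Mod-}R}
\newcommand{\Der}{\mathbf{D}(R)}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}

\setlist[enumerate]{label={(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
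\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The tilting classes that are closed under flat covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13C60, 13D05, 13D07, Secondary: 13C11, 13D30}
\keywords{commutative ring, tilting class, flat cover, divisible module, perfect ring, continuum hypothesis}

\begin{abstract}
Hrbek proved that the divisible modules over an integral domain are closed under flat covers exactly when the domain is almost perfect. We solve the same problem for every $n$-tilting class over every commutative ring $R$: closure under flat covers is equivalent to explicit bounds on the projective dimension of flat modules over certain rings attached to the class. In particular, the modules divisible by a set of finitely generated faithful ideals $I$ are closed under flat covers if and only if all the rings $R/I$ are perfect, and we settle the non-faithful case too. For algebras of finite type over a field, the criterion involves only the poset of primes and the size of the field. For one $3$-tilting class over a complex polynomial ring, it is equivalent to the continuum hypothesis.
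\end{abstract}

\maketitle

\section*{Introduction}

Tilting classes over a commutative ring $R$ are parametrized by certain chains $X_0\supseteq\dots\supseteq X_{n-1}$ of Thomason subsets of $\Spec(R)$, called characteristic sequences. This was shown in \cite{APST} for noetherian rings and in \cite{HS} in general. The general proof goes through the dual cotilting classes, which are always closed under injective envelopes. Hrbek \cite{Hr2} asked whether tilting classes are, correspondingly, closed under flat covers, and found that they often are not.

\begin{thm}\emph{(\cite[Theorem 2.17]{Hr2})}\label{T:Hrbek}
For an integral domain $R$, the following are equivalent: $R$ is almost perfect; the class of divisible modules is closed under flat covers; all $1$-tilting classes are closed under flat covers; all tilting classes are closed under flat covers.
\end{thm}

This leaves the following problem.

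\begin{quest}\label{Q}
Which tilting classes over a commutative ring are closed under flat covers?
\end{quest}

For individual classes, \cite{Hr2} gives a sufficient condition in the case of invertible ideals of a domain, and necessary conditions in the case of multiplicative sets of regular elements. It ends with two examples which those methods do not decide.

We answer Question~\ref{Q} with no restriction on the ring or on the class. Put $X_n=\emptyset$. Theorem~\ref{T:main} says that the $n$-tilting class given by $(X_0,\dots,X_{n-1})$ is closed under flat covers if and only if
$$\pd_B(F\otimes_RB)<i$$
for every flat $R$-module $F$, every finitely generated ideal $I$ with $V(I)\subseteq X_0$, every $1\le i\le n$, and every $R/I$-algebra $B$ such that the image of $\Spec(B)$ in $\Spec(R)$ misses $X_i$. For given $I$ and $i$, it is enough to test one explicit algebra $B$.

For $n=1$ the condition says that the rings $R/I$ are perfect. We treat this case first, for an arbitrary set of finitely generated ideals, faithful or not (Theorem~\ref{T:div}). It decides both examples from \cite{Hr2}. Divisibility by ideals that are not finitely generated is not considered here.

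For $n>1$, the cardinality of the ring starts to matter. We make the criterion fully explicit for countable noetherian rings, for noetherian rings with large residue fields, and for all algebras of finite type over a field (Corollary~\ref{C:explicit}). Example~\ref{E:CH} shows that the answer can be independent of ZFC, so the appearance of projective dimensions in the general criterion is not an artefact of the method.

Perfect quotient rings occur in two neighbouring problems. Bazzoni and Positselski \cite{BP} proved that $S$-strongly flat covers exist if and only if $R_S$ and all the rings $R/sR$, $s\in S$, are perfect. Bazzoni and Le Gros \cite{BL} proved that a $1$-tilting class is enveloping if and only if its Gabriel topology comes from a flat ring epimorphism and $R/J$ is perfect for every ideal $J$ of the topology. Flat ring epimorphisms are also essential in \cite{Hr2}. Our proofs use Koszul complexes in their place, and apply when no such epimorphism exists.

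\section{Preliminaries}

All rings and algebras are commutative and unital. The zero ring is allowed, and $\pd 0=-\infty$. Complexes are indexed homologically, and $\Der$ is the derived category of $R$. For a complex $C$ and a module $Z$, we write $H^i\Hom_R(C,Z)$ for the cohomology at the term $\Hom_R(C_i,Z)$.

\subsection{Flat covers}
A \emph{flat cover} of $M$ is a map $\pi\colon F\to M$ with $F$ flat, such that every map from a flat module to $M$ factors through $\pi$, and every endomorphism $u$ of $F$ with $\pi u=\pi$ is invertible. Flat covers exist \cite{BBE} and are surjective. By Wakamatsu's Lemma \cite[Lemma 5.13]{GT}, the kernel $C$ of a flat cover is \emph{cotorsion}, that is, $\Ext_R^j(L,C)=0$ for all flat $L$ and $j\ge1$. A class is \emph{closed under flat covers} if it contains $F$ whenever it contains $M$.

\subsection{Projective dimension of flat modules}
Let $B$ be an $R$-algebra, $Z$ a $B$-module and $F$ an $R$-module. If $F$ or $B$ is flat over $R$, then
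\begin{equation}\label{E:change}
\Ext^j_R(F,Z)\simeq\Ext_B^j(F\otimes_RB,Z)\quad\text{for all }j,
\end{equation}
and so $\pd_B(F\otimes_RB)\le\pd_RF$. A ring is \emph{perfect} if all its flat modules are projective. We need the following known results.

\begin{thm}\label{T:known}
Let $A$ be a ring.
\begin{enumerate}
\item \emph{(\cite[Lemma 1.3 and Theorem P]{Bass})} If the direct limit of $A\xrightarrow{a_1}A\xrightarrow{a_2}\cdots$ is projective for every sequence $a_1,a_2,\ldots$ in $A$, then $A$ is perfect.
\item \emph{(\cite[II.3.1]{RG}, \cite[Tag 05A9]{Stacks})} If $A'$ is a faithfully flat $A$-algebra and $N\otimes_AA'$ is projective over $A'$, then $N$ is projective over $A$. Applied to syzygies, this gives $\pd_AN=\pd_{A'}(N\otimes_AA')$ for all $N$.
\item \emph{(\cite[II.3.2.7]{RG})} If $A$ is noetherian, then flat $A$-modules have projective dimension at most $\dim A$.
\item \emph{(\cite{Si})} If $|A|\le\aleph_c$ with $c$ finite, then flat $A$-modules have projective dimension at most $c+1$.
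\item \emph{(\cite[Theorem 2.5]{BG})} If $0\to G\to P\to G\to0$ is exact with $G$ flat and $P$ projective, then $G$ is projective.
\end{enumerate}
\end{thm}

\subsection{Koszul complexes}
For each finitely generated ideal $I$ we fix a non-empty finite sequence of generators, and denote its Koszul complex by $K(I)$. This is a bounded complex of finitely generated free modules in non-negative degrees, with $K(I)_0=R$. The homology of $K(I)\otimes_RM$ is annihilated by $I$, and equals $M/IM$ in degree $0$.

If $N$ is a bounded complex and $F$ a module, then induction on truncations of $N$ gives
\begin{equation}\label{E:trunc}
\Ext_R^{i+l}(F,H_l(N))=0\ \text{ for all }l\quad\Longrightarrow\quad\Hom_{\Der}(F,N[i])=0.
\end{equation}
The same holds with the terms $N_l$ in place of $H_l(N)$.

\subsection{Tilting classes}
A subset of $\Spec(R)$ is \emph{Thomason} if it has the form $X=\bigcup_{I\in\cI}V(I)$ for a set $\cI$ of finitely generated ideals. We denote by $\cG(X)$ the set of all finitely generated ideals $J$ with $V(J)\subseteq X$. Each $J\in\cG(X)$ contains a finite product of members of $\cI$. Otherwise, an ideal maximal among those containing $J$ and no such product would be a prime in $V(J)\setminus X$. Consequently,
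$$\cD_\cI:=\{M\in\ModR\mid M=IM\ \ \forall I\in\cI\}=\cD_{\cG(X)}.$$

An \emph{$n$-tilting class} is a class $\{M\mid\Ext_R^j(T,M)=0\ \forall j>0\}$, where $T$ is a possibly infinitely generated tilting module of projective dimension at most $n$; see \cite[Chapter 13]{GT}. It contains all injective modules. Apart from this, we use only the following description. A chain $X_0\supseteq\dots\supseteq X_{n-1}$ of Thomason sets is \emph{characteristic} if $\Ext_R^i(R/J,R)=0$ for all $i<n$ and $J\in\cG(X_i)$.

\begin{thm}\emph{(\cite[\S6]{HS})}\label{T:HS}
For $n\ge1$, characteristic sequences $(X_0,\dots,X_{n-1})$ correspond bijectively to $n$-tilting classes, via
$$\cT=\{M\in\ModR\mid\Tor_i^R(R/J,M)=0\ \ \forall i<n,\ \forall J\in\cG(X_i)\}.$$
\end{thm}

In particular, the $1$-tilting classes are the classes $\cD_\cI$ in which all ideals of $\cI$ are \emph{faithful}, that is, have zero annihilator. Note also that a flat module lies in $\cT$ if and only if it lies in $\cD_{\cG(X_0)}$.

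\section{Divisibility classes and flat covers}

Everything that follows rests on two lemmas, one for each direction. The first deduces divisibility from the minimality of a cover. An argument in the same spirit, for strongly flat covers and principal ideals, appears in \cite[\S3]{BP}.

\begin{lem}\label{L:suff}
Let $\pi\colon F\to M$ be a flat cover and $I$ a finitely generated ideal. If $\Hom_{\Der}(F,K(I)\otimes_RM)=0$, then $F=IF$.
\end{lem}

\begin{proof}
Write $K=K(I)$, and let $\varepsilon\colon C\to F$ be the kernel of $\pi$. For a module $N$, let $\iota_N\colon N\to K\otimes_RN$ be the inclusion of the term of degree $0$. By the hypothesis and the exact sequence
$$0\to K\otimes_RC\to K\otimes_RF\to K\otimes_RM\to0,$$
there is a morphism $\beta\colon F\to K\otimes_RC$ in $\Der$ with $(K\otimes\varepsilon)\beta=\iota_F$.

The cokernel of $\iota_C$ is a bounded complex of cotorsion modules in degrees $l\ge1$. Thus $\Hom_{\Der}(F,\Coker\iota_C)=0$ by \eqref{E:trunc}, and so $\beta=\iota_Cv$ for some $v\in\Hom_R(F,C)$. Hence $\iota_F\varepsilon v=\iota_F$ in $\Der$. Applying $H_0$, we see that $u=\id_F-\varepsilon v$ maps $F$ into $IF$. But $\pi u=\pi$, so $u$ is an automorphism. Therefore $F=IF$.
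\end{proof}

\begin{lem}\label{L:nec}
Let $I$ be an ideal, and let $\mathcal{C}$ be a class closed under flat covers such that $M=IM$ for all $M\in\mathcal{C}$. Suppose that $i\ge1$ and that
$$0\to Z\to E^0\to\dots\to E^{i-1}\to Z'\to0$$
is an exact sequence of $R$-modules with $IZ=0$, all $E^k$ cotorsion, and $Z'\in\mathcal{C}$. Then $\Ext_R^i(F,Z)=0$ for every flat module $F$.
\end{lem}

\begin{proof}
The iterated connecting map $\Hom_R(F,Z')\to\Ext_R^i(F,Z)$ is natural in $F$, and it is surjective when $F$ is flat. Every map $F\to Z'$ factors through the flat cover $L\to Z'$. So every element of $\Ext_R^i(F,Z)$ is a pullback of an element of $\Ext^i_R(L,Z)$. Since $L\in\mathcal{C}$, we have $L/IL=0$, and \eqref{E:change} gives $\Ext^i_R(L,Z)\simeq\Ext_{R/I}^i(L/IL,Z)=0$.
\end{proof}

\begin{thm}\label{T:div}
Let $R$ be a commutative ring and $\cI$ a set of finitely generated ideals. Let $\ft$ be the ideal of all elements of $R$ annihilated by some finite product of members of $\cI$. Then the following conditions are equivalent:
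\begin{enumerate}
\item $\cD_\cI$ is closed under flat covers,
\item the ring $R/(I+\ft)$ is perfect for every $I\in\cI$.
\end{enumerate}
In particular, a $1$-tilting class $\cD_\cI$ is closed under flat covers if and only if $R/I$ is perfect for every $I\in\cI$.
\end{thm}

\begin{proof}
$(ii)\Rightarrow(i)$: Let $F\to M$ be a flat cover with $M\in\cD_\cI$, and let $I\in\cI$. Since $M$ is divisible by all products of members of $\cI$, we have $\ft M=0$. So the modules $H_l=H_l(K(I)\otimes_RM)$ are modules over the perfect ring $R/(I+\ft)$. By \eqref{E:change}, $\Ext^l_R(F,H_l)=0$ for $l\ge1$. Also $H_0=M/IM=0$. Now \eqref{E:trunc} and Lemma~\ref{L:suff} give $F=IF$.

$(i)\Rightarrow(ii)$: Put $\bar R=R/\ft$, and let $E$ be an injective $\bar R$-module. By \eqref{E:change}, $E$ is cotorsion over $R$. If $J=(g_1,\dots,g_r)\in\cI$ and $Ja\subseteq\ft$, then $a\in\ft$, because $J$ is finitely generated. Thus $(g_1,\dots,g_r)\colon\bar R\to\bar R^r$ is injective, and applying $\Hom_{\bar R}(-,E)$ yields $E=JE$. So $E$ and all its quotients lie in $\cD_\cI$.

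Let $I\in\cI$ and $A=R/(I+\ft)$. Every $A$-module $Z$ embeds into such an $E$. By Lemma~\ref{L:nec} with $i=1$, we get $\Ext^1_A(F\otimes_RA,Z)=0$ for all flat $R$-modules $F$. That is, $F\otimes_RA$ is projective. Each of the direct limits in Theorem~\ref{T:known}(i) has this form, as one sees by lifting the elements $a_k$ to $R$. Hence $A$ is perfect.

Finally, $\ft=0$ if all ideals in $\cI$ are faithful.
\end{proof}

\begin{example}
For a regular element $s$, the $s$-divisible modules are closed under flat covers if and only if $R/sR$ is perfect. So closure fails when $R/sR\simeq k[x,y]_{(x,y)}/(x^2,xy)$, the case left open in \cite[Example 2.21]{Hr2}.

On the other hand, the $(x,y)$-divisible modules over $k[x,y]$ are closed under flat covers, which decides \cite[Example 2.22]{Hr2}. This class is not associated to a flat ring epimorphism. Comparing with \cite{BL}, we see that every enveloping $1$-tilting class is closed under flat covers, and that the converse is false.
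\end{example}

\section{Tilting classes and flat covers}

Throughout this section, $\cT$ is an $n$-tilting class with characteristic sequence $(X_0,\dots,X_{n-1})$, where $n\ge1$, and we put $X_n=\emptyset$.

\subsection{Algebras avoiding a Thomason set}

\begin{definition}
An $R$-algebra $B$ \emph{avoids} a Thomason set $X$ if $JB=B$ for all $J\in\cG(X)$. Equivalently, the image of $\Spec(B)\to\Spec(R)$ is disjoint from $X$.
\end{definition}

If $JB=B$ and $Z$ is a $B$-module, then
\begin{equation}\label{E:tor}
\Tor_l^R(R/J,Z)=0\quad\text{for all }l,
\end{equation}
since these are $B$-modules annihilated by $J$.

\begin{lem}\label{L:cosyz}
Let $0\le i\le n$, and let $Z$ be a module over an algebra avoiding $X_i$. Let $Z=Z^0,Z^1,\ldots$ be the cosyzygies in an injective coresolution of $Z$ over $R$. Then $Z^i\in\cT$.
\end{lem}

\begin{proof}
Let $j<n$ and $J\in\cG(X_j)$. Injective modules $E$ lie in $\cT$, so $\Tor^R_l(R/J,E)=0$ for $l\le j$. Hence $\Tor^R_l(R/J,Z^{k+1})$ embeds into $\Tor^R_{l-1}(R/J,Z^k)$ for all $l\le j$ and $k\geq 0$. It follows that $\Tor^R_j(R/J,Z^i)$ embeds into $\Tor^R_{j-i}(R/J,Z)$. The latter module is zero if $j<i$. If $j\ge i$, then $J\in\cG(X_i)$, and it is zero by \eqref{E:tor}.
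\end{proof}

Let $\cJ$ be a set of finitely generated ideals, and let $g_{J,1},\dots,g_{J,r_J}$ be the chosen generators of $J\in\cJ$. Put
$$S=R[y_{J,k}\mid J\in\cJ,\ 1\le k\le r_J],\qquad \ell_J=\sum_kg_{J,k}\,y_{J,k},\qquad B_\cJ=S/(\ell_J-1\mid J\in\cJ).$$
This is the usual forcing algebra which makes each $J\in\cJ$ the unit ideal. Note that $B_\emptyset=R$. The proof of the next lemma is a variant of the Fuchs--Salce type construction in \cite[\S4]{Hr1}.

\begin{lem}\label{L:forcing}
The algebra $B_\cJ$ is flat over $R$. If $\cJ$ is countable, then every $D\in\cD_\cJ$ is an $R$-module quotient of a free $B_\cJ$-module.
\end{lem}

\begin{proof}
We may assume $\cJ\neq\emptyset$. Grade $S$ by the monoid $\mathbb{N}^{(\cJ)}$, giving $y_{J,k}$ the degree $e_J$ of the standard basis. Each component $S_a$ is a finitely generated free $R$-module. The maps $\ell_J\colon S_a\to S_{a+e_J}$ define a directed system. Its limit is the quotient of $\bigoplus_aS_a$ by the elements $w-\ell_Jw$, which is $B_\cJ$. So $B_\cJ$ is flat.

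We claim that every map $S_a\to D$ extends along $\ell_J\colon S_a\to S_{a+e_J}$. Let $N$ be the cokernel of the $R$-dual of this multiplication map. Then $N\otimes_RD$ is the cokernel of $\Hom_R(S_{a+e_J},D)\to\Hom_R(S_a,D)$. If $\fp\notin V(J)$ has residue field $k(\fp)$, then $\ell_J$ is a non-zero element of the domain $S\otimes_Rk(\fp)$, whence $N\otimes_Rk(\fp)=0$. Since $N$ and $J$ are finitely generated, a power of $J$ annihilates $N$. As $D=JD$, we get $N\otimes_RD=0$, proving the claim.

If $\cJ$ is countable, then $\mathbb{N}^{(\cJ)}$ has a cofinal chain $0=a_0<a_1<\cdots$ in which each difference $a_{k+1}-a_k$ is one of the $e_J$. By the claim, every map $R=S_0\to D$ extends to $\varinjlim_k S_{a_k}=B_\cJ$. So every element of $D$ lies in the image of a map $B_\cJ\to D$.
\end{proof}

Countability cannot be dropped here: over a domain with quotient field $Q$, a divisible module need not be generated by $Q$. The next proof gets around this by cutting a complex into countable pieces, in the manner of Kaplansky's theorem on projective modules and of Eklof's Lemma.

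\begin{prop}\label{P:vanish}
Let $C$ be a complex of free $R$-modules. Suppose that $H^i\Hom_R(C,Z)=0$ whenever $0\le i\le n$ and $Z$ is a module over a flat $R$-algebra avoiding $X_i$. Then $H^0\Hom_R(C,M)=0$ for all $M\in\cT$.
\end{prop}

\begin{proof}
\emph{Step 1: homotopies.} Let $B$ be an $R$-algebra. We claim that $H^i\Hom_R(C,Z)$ vanishes for all $B$-modules $Z$ if and only if there are $B$-linear maps
\begin{equation}\label{E:htpy}
s\colon C_{i-1}\otimes_RB\to C_i\otimes_RB,\quad t\colon C_i\otimes_RB\to C_{i+1}\otimes_RB,\quad sd+dt=\id.
\end{equation}
Indeed, given $s$ and $t$, any cocycle $\varphi\colon C_i\otimes_RB\to Z$ equals $(\varphi s)d$. Conversely, let $\rho$ be the projection of $C_i\otimes_RB$ onto its quotient by the boundaries. It is a cocycle, so $\rho=wd$ for some $w$. By freeness, $w=\rho s$ for some $s$. Then $\id-sd$ takes values in the boundaries, so it equals $dt$ for some $t$.

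Put $B_i=B_{\cG(X_i)}$ for $i<n$ and $B_n=R$. These algebras are flat, and $B_i$ avoids $X_i$. So for each $0\le i\le n$ we can fix maps $s_i,t_i$ as in \eqref{E:htpy} over $B_i$.

\emph{Step 2: the countable case.} Assume that all $C_j$ are countably generated, and fix bases. Then $s_i,t_i$ are column-finite matrices with countably many entries, and \eqref{E:htpy} amounts to countably many equations in these entries. For $i<n$, the algebra $B_i$ is the direct limit of the algebras $B_\cJ$ with $\cJ\subseteq\cG(X_i)$ countable. Therefore \eqref{E:htpy} already has a solution over $B_{\cJ_i}$ for some countable $\cJ_i\subseteq\cG(X_i)$. Enlarging these sets, we may assume that $\cJ_0\supseteq\dots\supseteq\cJ_{n-1}\supseteq\cJ_n:=\emptyset$. By Step 1,
\begin{equation}\label{E:countable}
H^i\Hom_R(C,Z)=0\quad\text{for all $B_{\cJ_i}$-modules $Z$ and all $0\le i\le n$.}
\end{equation}

Starting from $M_0=M$, we construct exact sequences of $R$-modules
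$$0\to M_{i+1}\to Z_i\to M_i\to0\qquad(0\le i<n)$$
in which $Z_i$ is a free $B_{\cJ_i}$-module. Suppose that $M_0,\dots,M_i$ have been constructed, where $i<n$, and let $J\in\cJ_i$. Then $J\in\cJ_k$ for all $k\le i$, so \eqref{E:tor} gives
$$M_i/JM_i\simeq\Tor_1^R(R/J,M_{i-1})\simeq\dots\simeq\Tor_i^R(R/J,M)=0.$$
Thus $M_i\in\cD_{\cJ_i}$, and Lemma~\ref{L:forcing} provides the next sequence. By \eqref{E:countable}, the connecting maps are monomorphisms
$$H^0\Hom_R(C,M_0)\hookrightarrow H^1\Hom_R(C,M_1)\hookrightarrow\dots\hookrightarrow H^n\Hom_R(C,M_n).$$
The last group is zero by \eqref{E:countable}, as $B_{\cJ_n}=R$.

\emph{Step 3: the general case.} Let $Y$ be the disjoint union of bases of the modules $C_j$. Call $W\subseteq Y$ \emph{closed} if, for each $e\in W$, it contains the finitely many basis elements which occur in $d(e)$ and in those $s_i(e\otimes1)$, $t_i(e\otimes1)$ that are defined. Unions of closed sets are closed, and every element of $Y$ lies in a countable closed set. Hence $C$ is the union of a continuous well-ordered chain of subcomplexes $C^\alpha$ spanned by closed sets, with $C^0=0$, such that each $C^{\alpha+1}/C^\alpha$ consists of countably generated free modules. The maps $s_i,t_i$ induce solutions of \eqref{E:htpy} for these quotients. Step 2 used nothing else, so $H^0\Hom_R(C^{\alpha+1}/C^\alpha,M)=0$ for all $\alpha$.

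Let $\varphi\colon C_0\to M$ be a cocycle. We construct compatible maps $w_\alpha\colon C^\alpha_{-1}\to M$ with $w_\alpha d=\varphi$ on $C_0^\alpha$, taking unions at limit steps. Given $w_\alpha$, extend it to a map $w'\colon C^{\alpha+1}_{-1}\to M$. Then $\varphi-w'd$ induces a cocycle on $C^{\alpha+1}/C^\alpha$. So it equals $w''d$ for some $w''\colon C^{\alpha+1}_{-1}\to M$ vanishing on $C^\alpha_{-1}$, and we put $w_{\alpha+1}=w'+w''$. The union of the maps $w_\alpha$ shows that $\varphi$ is a coboundary.
\end{proof}

As a by-product, we obtain a description of the left class of any tilting cotorsion pair. For divisible modules over a domain this is due to Bazzoni and Herbera \cite{BH}; see \cite{HL} for related results over noetherian rings.

\begin{cor}
A module $N$ satisfies $\Ext^1_R(N,M)=0$ for all $M\in\cT$ if and only if $\pd_B(N\otimes_RB)\le i$ for every $0\le i\le n$ and every flat $R$-algebra $B$ avoiding $X_i$.
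\end{cor}

\begin{proof}
For a $B$-module $Z$ we have $\Ext_B^{i+1}(N\otimes_RB,Z)\simeq\Ext_R^1(N,Z^i)$, so Lemma~\ref{L:cosyz} gives the direct implication. For the converse, take a free resolution $P$ of $N$ and apply Proposition~\ref{P:vanish} to the complex with $C_j=P_{j+1}$.
\end{proof}

\subsection{The characterization}

For $g\in R[x]$, let $c(g)$ be the ideal generated by the coefficients of $g$. We have $V(c(gg'))=V(c(g))\cup V(c(g'))$, because each ring $k(\fp)[x]$ is a domain. So for a Thomason set $X$, the polynomials $g$ with $V(c(g))\subseteq X$ form a multiplicative set. We denote by $R\langle X\rangle$ the localization of $R[x]$ at this set. It avoids $X$, as every $J\in\cG(X)$ is of the form $c(g)$. For $X=\emptyset$ this is the Nagata ring $R(x)$, which is faithfully flat over $R$.

\begin{thm}\label{T:main}
Let $R$ be a commutative ring and $\cT$ an $n$-tilting class with characteristic sequence $(X_0,\dots,X_{n-1})$. Put $X_n=\emptyset$, and let $\cI$ be any set of finitely generated ideals with $X_0=\bigcup_{I\in\cI}V(I)$. Then the following conditions are equivalent:
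\begin{enumerate}
\item $\cT$ is closed under flat covers,
\item for all $I\in\cI$, all $1\le i\le n$ and all $R/I$-algebras $B$ avoiding $X_i$, we have $\pd_B(F\otimes_RB)<i$ for every flat $R$-module $F$,
\item for all $I\in\cI$ and all $1\le i\le n$, the bound in \emph{(ii)} holds for the single algebra $B=R\langle X_i\rangle/IR\langle X_i\rangle$.
\end{enumerate}
\end{thm}

\begin{proof}
$(i)\Rightarrow(ii)$: Let $Z$ be a $B$-module. Then $IZ=0$, and $Z^i\in\cT$ by Lemma~\ref{L:cosyz}. So Lemma~\ref{L:nec} applies to the first $i$ terms of an injective coresolution of $Z$ over $R$. It gives $\Ext_B^i(F\otimes_RB,Z)\simeq\Ext^i_R(F,Z)=0$.

$(ii)\Rightarrow(i)$: Let $F\to M$ be a flat cover with $M\in\cT$. Since $F$ is flat, it suffices to prove that $F=IF$ for each $I\in\cI$. Let $P$ be a free resolution of $F$, and put $C=P\otimes_R\Hom_R(K(I),R)$. This is a complex of free modules, and for every module $Z$ we have
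$$H^i\Hom_R(C,Z)\simeq\Hom_{\Der}\big(F,(K(I)\otimes_RZ)[i]\big).$$

Suppose that $Z$ is a module over an algebra $B'$ avoiding $X_i$, where $0\le i\le n$. The modules $H_l=H_l(K(I)\otimes_RZ)$ vanish for $l<0$. They are modules over $B=B'/IB'$, which is an $R/I$-algebra avoiding $X_i$. If $i=0$, then $B=0$, so all $H_l$ vanish. If $i\ge1$, then (ii) gives
$$\Ext_R^{i+l}(F,H_l)\simeq\Ext_B^{i+l}(F\otimes_RB,H_l)=0\quad\text{for all }l\ge0.$$
In both cases $H^i\Hom_R(C,Z)=0$ by \eqref{E:trunc}. Proposition~\ref{P:vanish} now yields $\Hom_{\Der}(F,K(I)\otimes_RM)=0$, and $F=IF$ by Lemma~\ref{L:suff}.

$(ii)\Rightarrow(iii)$: The algebra in (iii) is an $R/I$-algebra avoiding $X_i$.

$(iii)\Rightarrow(ii)$: Let $B$ be an $R/I$-algebra avoiding $X_i$. If $V(c(g))\subseteq X_i$, then $c(g)B=B$, so $g$ becomes invertible in the Nagata ring $B(x)$. Thus $B(x)$ is an algebra over $R\langle X_i\rangle/IR\langle X_i\rangle$, and (iii) implies $\pd_{B(x)}(F\otimes_RB(x))<i$. Since $B(x)$ is faithfully flat over $B$, we conclude by Theorem~\ref{T:known}(ii).
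\end{proof}

Theorem~\ref{T:Hrbek} now extends to all commutative rings.

\begin{cor}
For a commutative ring $R$, the following conditions are equivalent:
\begin{enumerate}
\item $R/I$ is perfect for every finitely generated faithful ideal $I$,
\item all $1$-tilting classes are closed under flat covers,
\item all tilting classes are closed under flat covers.
\end{enumerate}
\end{cor}

\begin{proof}
Conditions (i) and (ii) are equivalent by Theorem~\ref{T:div}, and (iii) contains (ii). Assume (i). Every $I\in\cG(X_0)$ is faithful, so $F/IF$ is projective over $R/I$ for every flat $F$. Hence Theorem~\ref{T:main}(ii) holds.
\end{proof}

Theorem~\ref{T:main} involves only those flat $R/I$-modules which come from $R$. Over coherent rings this makes no difference.

\begin{prop}\label{P:coherent}
Let $R$ be coherent, $I$ a finitely generated ideal, $B$ an $R/I$-algebra and $m\ge0$. If $\pd_B(F\otimes_RB)\le m$ for all flat $R$-modules $F$, then $\pd_B(G\otimes_{R/I}B)\le m$ for all flat $R/I$-modules $G$.
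\end{prop}

\begin{proof}
Put $A=R/I$. Call an $A$-module \emph{liftable} if it is isomorphic to $F/IF$ for a flat $R$-module $F$. Write $G=\varinjlim_\lambda A^{r_\lambda}$ using Lazard's Theorem. The structure maps give compatible split monomorphisms $A^{r_\lambda}\to\prod_{\mu\ge\lambda}A^{r_\mu}$, and hence a pure monomorphism
$$G\to\varinjlim_\lambda\prod_{\mu\ge\lambda}A^{r_\mu}\simeq A\otimes_R\varinjlim_\lambda\prod_{\mu\ge\lambda}R^{r_\mu}.$$
Here the transition maps are the projections, and the isomorphism holds because $A$ is finitely presented over $R$. Products of flat $R$-modules are flat by coherence. So $G$ embeds into a liftable module with flat cokernel.

Iterating this, and using a free resolution of $G$ on the other side, we obtain exact sequences $0\to G^j\to L^j\to G^{j+1}\to0$ for $j\in\mathbb{Z}$, with $G^0=G$, all $G^j$ flat and all $L^j$ liftable. Take their direct sum and apply $-\otimes_AB$. The result is an exact sequence $0\to H\to L\to H\to0$ of $B$-modules, where $H$ is flat, $G\otimes_AB$ is a direct summand of $H$, and $\pd_BL\le m$.

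Let $\Omega$ be an $m$-th syzygy of $H$. The Horseshoe Lemma gives an exact sequence $0\to\Omega\to P\to\Omega\to0$ in which $P$ is an $m$-th syzygy of $L$, and so is projective. As $\Omega$ is flat, it is projective by Theorem~\ref{T:known}(v). Thus $\pd_BH\le m$.
\end{proof}

\begin{remark}
Let $I$ be a finitely generated ideal with $\Ext_R^i(R/I,R)=0$ for $i<n$. The constant sequence $X_0=\dots=X_{n-1}=V(I)$ gives the class of all $M$ with $\Tor_i^R(R/I,M)=0$ for $i<n$. For $i<n$, the only $R/I$-algebra avoiding $X_i$ is zero. So this class is closed under flat covers if and only if $\pd_{R/I}(F/IF)<n$ for all flat $R$-modules $F$. If $R$ is coherent or $n=1$, this means that \emph{all} flat $R/I$-modules have projective dimension less than $n$. We do not know whether coherence can be omitted from Proposition~\ref{P:coherent}.
\end{remark}

\subsection{Noetherian rings}

To evaluate the criterion we need flat modules of large projective dimension. The next lemma and its proof adapt the method of Kaplansky \cite{Kap} and Osofsky \cite{Os} for quotient fields. We include the argument because our rings need not be regular.

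\begin{lem}\label{L:Osofsky}
Let $(B,\fm)$ be a noetherian local ring of dimension $d\ge1$. If $d\ge2$, assume that $|B/\fm|\ge\aleph_{d-1}$. Then some localization of $B$ has projective dimension at least $d$ over $B$.
\end{lem}

\begin{proof}
There is a family $(z_\lambda)_{\lambda\in\Lambda}$ in $\fm$ such that
\begin{itemize}
\item[$(*)$] $|\Lambda|=\aleph_{d-1}$, and any $d$ members with distinct indices generate an $\fm$-primary ideal.
\end{itemize}
Indeed, let $x_1,\dots,x_d$ be a system of parameters. If $d=1$, take all $z_\lambda$ equal to $x_1$. Otherwise, choose elements $a_\lambda\in B$ with pairwise distinct residues, and put $z_\lambda=\sum_ja_\lambda^{j-1}x_j$. Then $(*)$ holds because the Vandermonde determinants are units.

For $\Lambda'\subseteq\Lambda$, write $B_{\Lambda'}=B[z_\lambda^{-1}\mid\lambda\in\Lambda']$. We prove by induction on $d$ that $(*)$ alone implies $\pd_BB_\Lambda\ge d$. Passing to a quotient domain of dimension $d$ preserves $(*)$ and does not increase the projective dimension of the flat module $B_\Lambda$. So assume that $B$ is a domain. All $z_\lambda$ are non-zero by Krull's height theorem. If $d=1$, then $\fm B_\Lambda=B_\Lambda\ne0$, so $B_\Lambda$ is not free, and hence not projective.

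Let $d\ge2$, and suppose that $B_\Lambda$ has a free resolution $P$ of length at most $d-1$. Fix bases of its terms and put $\kappa=\aleph_{d-2}$. There are a subset $\Lambda'\subseteq\Lambda$ of cardinality $\kappa$ and a subcomplex $P'\subseteq P$, spanned by basis elements, which resolves the submodule $B_{\Lambda'}\subseteq B_\Lambda$. To find them, start with any $\kappa$ indices and $P'=0$, and repeat the following two steps $\omega$ times.
\begin{itemize}
\item Add at most $\kappa$ basis elements to $P'$, keeping it a subcomplex, so that the image of $P'_0$ contains $B_{\Lambda'}$ and all previous cycles of the augmented complex $P'$ become boundaries.
\item Add at most $\kappa$ indices to $\Lambda'$, so that $B_{\Lambda'}$ contains the image of $P'_0$.
\end{itemize}
This is possible because submodules of $\kappa$-generated modules over a noetherian ring are $\kappa$-generated.

Now $P/P'$ is a free resolution of $N=B_\Lambda/B_{\Lambda'}$ of length at most $d-1$. Pick $\mu\in\Lambda\setminus\Lambda'$, and put $z=z_\mu$ and $\bar B=B/zB$. The element $z$ is regular in $B$ and acts bijectively on $B_\Lambda$. Hence the only homology of $(P/P')\otimes_B\bar B$ is
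$$\Tor_1^B(N,\bar B)\simeq B_{\Lambda'}/zB_{\Lambda'}=\bar B_{\Lambda'}.$$
In particular, the last differential of this complex is a split epimorphism. Removing it, we obtain a projective resolution of $\bar B_{\Lambda'}$ over $\bar B$ of length at most $d-2$. But $\dim\bar B=d-1$, and the family $(z_\lambda)_{\lambda\in\Lambda'}$ satisfies $(*)$ in $\bar B$. This contradicts the induction hypothesis.
\end{proof}

Assume that $R$ is noetherian. For $\fp\in X_0$, put
$$f(\fp)=|\{i<n\mid\fp\in X_i\}|,\qquad h(\fp)=\max\{\dim(R/\fq)_\fp\mid\fq\in X_0,\ \fq\subseteq\fp\}.$$
Thus $\fp\notin X_i$ if and only if $f(\fp)\le i$, and $h(\fp)$ is the height of $\fp$ in the poset $X_0$.

\begin{thm}\label{T:noeth}
Let $R$ be noetherian, and let $c$ be an ordinal.
\begin{enumerate}
\item If $|R|\le\aleph_c$ and $f(\fp)>\min(h(\fp),c+1)$ for all $\fp\in X_0$, then $\cT$ is closed under flat covers.
\item Suppose that $\cT$ is closed under flat covers, and let $\fp\in X_0$. If $c=0$ or $|k(\fp)|\ge\aleph_c$, then $f(\fp)>\min(h(\fp),c+1)$.
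\end{enumerate}
\end{thm}

\begin{proof}
(i) We check Theorem~\ref{T:main}(iii). Let $I\in\cG(X_0)$, $1\le i\le n$ and $B=R\langle X_i\rangle/IR\langle X_i\rangle$. If $i>c+1$, then all flat $R$-modules have projective dimension less than $i$ by Theorem~\ref{T:known}(iv), and we are done.

Let $i\le c+1$. By Theorem~\ref{T:known}(iii), it suffices to show that $\dim B<i$. A prime of $B$ corresponds to a prime $\mathfrak{Q}$ of $R[x]$ which contains $I$ and no polynomial $g$ with $V(c(g))\subseteq X_i$. The ideal generated by all coefficients of all elements of $\mathfrak{Q}$ is finitely generated. So it equals $c(g)$ for a single $g\in\mathfrak{Q}$, obtained by multiplying finitely many elements of $\mathfrak{Q}$ by suitable powers of $x$ and adding them. Choose $\fp\in V(c(g))\setminus X_i$. Then $I\subseteq\fp$ and $\mathfrak{Q}\subseteq\fp[x]$. From $\min(h(\fp),c+1)<f(\fp)\le i\le c+1$ we get $h(\fp)<i$. The height of $\fp[x]/I[x]$ equals the height of $\fp/I$, which is at most $h(\fp)$. Hence $\dim B<i$.

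(ii) Put $d=\min(h(\fp),c+1)$. We may assume $d\ge1$. A longest chain in $X_0$ ending at $\fp$ contains a prime $\fq$ such that $B=(R/\fq)_\fp$ has dimension $d$. By Lemma~\ref{L:Osofsky}, some localization of $B$ has projective dimension at least $d$. Every element of $B$ is a unit multiple of the image of an element of $R$. So this localization has the form $F\otimes_RB$, where $F$ is a localization of $R$. Now $\fq\in\cG(X_0)$, and the $R/\fq$-algebra $B$ avoids $X_{f(\fp)}$. Theorem~\ref{T:main}(ii) gives $d<f(\fp)$.
\end{proof}

In the following situations the two bounds coincide.

\begin{cor}\label{C:explicit}
Let $R$ be noetherian.
\begin{enumerate}
\item If $R$ is countable, then $\cT$ is closed under flat covers if and only if every prime in $X_0\setminus X_1$ is a minimal element of $X_0$.
\item If $R$ is of finite type over a field of cardinality $\aleph_c$, then $\cT$ is closed under flat covers if and only if $f(\fp)>\min(h(\fp),c+1)$ for all $\fp\in X_0$.
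\item If $|k(\fp)|\ge\aleph_{n-1}$ for all $\fp\in X_0$, then $\cT$ is closed under flat covers if and only if $f(\fp)>h(\fp)$ for all $\fp\in X_0$.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (i) and (ii) are immediate from Theorem~\ref{T:noeth}, with $c=0$ in (i). In (iii), sufficiency follows from Theorem~\ref{T:noeth}(i) with $c$ large enough. For necessity, Theorem~\ref{T:noeth}(ii) gives $\min(h(\fp),n)<f(\fp)\le n$, and so $h(\fp)<f(\fp)$.
\end{proof}

\begin{example}\label{E:CH}
Let $k$ be an infinite field, $n\ge2$, $R=k[x_1,\dots,x_{2n}]$ and $I=(x_1,\dots,x_n)$. Consider the $n$-tilting class
$$\cT=\{M\in\ModR\mid\Tor_i^R(R/I,M)=0\ \ \forall i<n\}.$$
Here $f$ is constantly $n$ on $X_0=V(I)$, and the maximum of $h$ is $n$. By Corollary~\ref{C:explicit}(ii), $\cT$ is closed under flat covers if and only if $|k|\le\aleph_{n-2}$.

For $n=2$, closure therefore holds over $\mathbb{Q}$ and fails over $\mathbb{R}$. For $n=3$ and $k=\mathbb{C}$, the class $\cT$ is closed under flat covers if and only if the continuum hypothesis holds.
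\end{example}

\end{document}
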